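\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}\newcommand{\fo}{\mathfrak o}
\newcommand{\cR}{\mathcal R}\newcommand{\fm}{\mathfrak m}
\newcommand{\dO}{\dot{\mathcal O}}\newcommand{\doo}{\dot{\mathfrak o}}
\newcommand{\I}{\mathrm I}\newcommand{\E}{\mathrm E}\newcommand{\A}{\mathrm A}
\newcommand{\pow}{_{\mathrm{pow}}}\newcommand{\nl}{^{\mathrm{nl}}}
\newcommand{\bi}{\mathbf i}\newcommand{\bj}{\mathbf j}
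\renewcommand{\preceq}{\preccurlyeq}\renewcommand{\succeq}{\succcurlyeq}
\renewcommand{\leq}{\leqslant}\renewcommand{\geq}{\geqslant}
\newcommand{\dle}{\mathrel{\dot\preccurlyeq}}\newcommand{\dge}{\mathrel{\dot\succcurlyeq}}
\newcommand{\dlt}{\mathrel{\dot\prec}}\newcommand{\dgt}{\mathrel{\dot\succ}}
\newcommand{\deq}{\mathrel{\dot\asymp}}\newcommand{\dsim}{\mathrel{\dot\sim}}

\title{Definable cuts and cell decomposition in transseries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all cuts that are definable in the differential field $\T$ of transseries. They are generated from the two trivial cuts and three logarithmic cuts by affine maps and exponential integration. We show that every definable subset of $\T$ is a union of intervals between such cuts, indexed by solutions of an algebraic differential equation, and we deduce a cell decomposition theorem. The results also hold for maximal Hardy fields, and they remain true when Kaplan's constant power map is added.
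\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A \textbf{cut} in an ordered field is a downward closed subset. Many classical tests of asymptotic analysis describe cuts in a Hardy field. The convergence of $\int^\infty f$ for positive $f$ is one such test, and the absence of oscillation in $4y''+fy=0$ is another. In neither case is the border marked by a function. It is described by an infinite logarithmic expression.

Let $\T$ be the differential field of logarithmic-exponential transseries, and put $\ell_0=x$ and $\ell_{n+1}=\log\ell_n$. The sums
\[
\ell_1+\ell_2+\ell_3+\cdots,\qquad
\frac1{\ell_0}+\frac1{\ell_0\ell_1}+\frac1{\ell_0\ell_1\ell_2}+\cdots,\qquad
\frac1{\ell_0^2}+\frac1{(\ell_0\ell_1)^2}+\frac1{(\ell_0\ell_1\ell_2)^2}+\cdots
\]
do not belong to $\T$. Each determines a cut, consisting of the transseries below some partial sum. We call these cuts $D_0$, $D_1$, and $D_2$. All three are definable in $\T$.

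Aschenbrenner, van den Dries, and van der Hoeven proved that the ordered valued differential field $\T$ eliminates quantifiers once inversion and predicates for $\Lambda=D_1$ and $\Omega=D_2$ are added~\cite{ADH17}. They also showed that maximal Hardy fields have the same theory as $\T$~\cite{ADH24}. Kaplan extended model completeness and the transfer to Hardy fields to the expansion $\T\pow$ of $\T$ by the map $(f,r)\mapsto f^r$, $r\in\R$, and a name for $\mathrm e$~\cite{Kap24}.

Less is known about the shape of definable sets. In both structures, a definable subset of the line is trivial near $+\infty$, just above the constants, and on each side of a point~\cite[Section~16.6]{ADH17},~\cite[Corollary~5.10]{Kap24}. For $\T$ there is also a dimension theory, in which the sets of dimension zero are the discrete ones~\cite{ADHdim}. These results do not describe a definable set globally. Such a set can have continuum many convex components, and quantifier elimination gives no list of their endpoints, since $\Lambda$ and $\Omega$ can be pulled back along any differential rational function. In this paper we give the list.

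There are two obvious ways to make new cuts from a cut $D$. For $b\neq0$, let $\A_{a,b}(D)$ be $a+bD$ if $b>0$, and the complement of $a+bD$ if $b<0$. With $y^\dagger=y'/y$, put
\[
\E(D)=\{y: y\leq 0\text{ or }y^\dagger\in D\}.
\]
We use $\E(D)$ only when it is a cut; one may think of it as $\exp\int D$. The \textbf{standard cuts of depth $0$} are the empty set, the whole field, and the cuts $\A_{a,b}(D_j)$ for $j=0,1,2$. The \textbf{standard cuts of depth $d+1$} are the cuts $\A_{a,\pm1}(\E(D))$ with $D$ standard of depth $d$. The elements $a,b$ used along the way are the \textbf{parameters} of the cut.

\begin{theoremA}[Theorem~\ref{thm:cuts}]\label{thm:A}
A cut is definable in $\T\pow$ if and only if it is standard. In particular, $\T$ and $\T\pow$ define the same convex sets.
\end{theoremA}

For example, the sum $\sum_n(\ell_0\cdots\ell_n)^{-3}$ is not the border of any first-order property. Our second result describes arbitrary definable sets.

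\begin{theoremA}[Theorem~\ref{thm:line} and Corollary~\ref{cor:cells}]\label{thm:B}
Let $S\subseteq\T$ be definable in $\T\pow$. There are $d\in\N$ and a nonzero differential polynomial $P$ over $\T$ such that every convex component of $S$ contains a zero of $P$, and is the difference of two standard cuts of depth at most $d$ whose parameters are zeros of $P$. This holds uniformly in definable families, and every definable subset of $\T^n$ is a finite disjoint union of cells.
\end{theoremA}

The zero set of $P$ is discrete, and is built from semialgebraic subsets of $\R^m$ by finitely many definable fibrations~\cite{ADHdim}. For a quantifier-free formula of order $r$ in the language of~\cite{ADH17}, one can take $d=r+2$; see Corollary~\ref{cor:depth}. Theorem~\ref{thm:B} comes from the following result, which says that these theories are weakly o-minimal relative to the constants.

\begin{theoremA}[Theorem~\ref{thm:types}]\label{thm:C}
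Let $L$ be an elementary extension of a model $K$ of the theory of $\T$ or of $\T\pow$, with the same constant field as $K$. The type over $K$ of an element of $L$ is determined by its position with respect to the standard cuts with parameters in $K$.
\end{theoremA}

For Hardy fields, Theorem~\ref{thm:A} says that the classical tests are the only ones. This applies to every monotone first-order condition on a germ $f$, such as one about the Hardy field solutions of a system of differential equations with real exponents in which $f$ is a coefficient.

\begin{theoremA}[Corollary~\ref{cor:hardy}]\label{thm:D}
Let $D$ be a cut in a maximal Hardy field $M$ that is definable in $M\pow$. After a fixed finite sequence of substitutions $f\mapsto(f-a)^\dagger$, each preceded by a test of the sign of $f-a$, and one substitution $f\mapsto(f-a)/b$, membership in $D$ is either decided or equivalent to one of the following conditions or to its negation:
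\[
\int^\infty \mathrm e^{-f}=\infty,\qquad \int^\infty \mathrm e^{-\int f}=\infty,\qquad 4y''+fy=0\text{ has no oscillating solution}.
\]
\end{theoremA}

Why three cuts? A change of variable $\varphi$ acts on the three sums above through $\log\varphi'$, $\varphi''/\varphi'$, and the Schwarzian derivative of $\varphi$. These are the three classical cocycles of the diffeomorphisms of the line with values in densities; see~\cite{OT05}. Our proof turns this into an argument. We show that an exceptional pseudolimit approximately satisfies a linear differential equation with constant coefficients, after a suitable change of derivation. The equation has to be invariant under a Lie algebra of formal vector fields, and this forces it to have order at most one.

Several ingredients have precedents. Lemma~\ref{lem:ecalle} is a version of an observation of \'Ecalle~\cite{Eca92} on differential polynomials in the second sum above; see~\cite{ADH13}. Derivations related to our $\xi_j$ appear in~\cite[Chapter~12]{ADH17}. The computation in Proposition~\ref{prop:main} is the classical one for invariant operators between densities. The expansions in Section~\ref{sec:types} follow~\cite[Section~16.1]{ADH17} and van der Hoeven's analysis of cuts in grid-based transseries~\cite[Chapter~9]{vdH06}. To our knowledge, the definable cuts had not been determined before, even for $\T$. We do not treat the full exponential function.

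\subsection*{Outline}
Section~\ref{sec:prelim} lists the results that we quote. In Section~\ref{sec:small} we introduce a coarsened valuation and the derivations $\xi_j$. Section~\ref{sec:imm} classifies the definable cuts that come from immediate extensions; this is the heart of the paper. Theorems~\ref{thm:A} and~\ref{thm:C} are proved in Section~\ref{sec:types}, Theorem~\ref{thm:B} in Section~\ref{sec:cells}, and Theorem~\ref{thm:D} in Section~\ref{sec:hardy}.

\section{Preliminaries}\label{sec:prelim}

Our notation is that of~\cite{ADH17}. An $H$-field $K$ has constant field $C$, valuation ring $\cO$ with maximal ideal $\fo$, and valuation $v\colon K^\times\to\Gamma$. We put $\Psi=\{v(f^\dagger):0\neq f\not\asymp1\}$, and $S^\downarrow$ is the downward closure of $S$.

\subsection{Closed $H$-fields}
An $H$-field is \textbf{closed} if it is $\omega$-free, newtonian, and Liouville closed. Let $K$ be closed, and put $\I(K)=\{f:vf>\Psi\}=\partial\cO$. For $f>C$, we write $\log f$ for any element with derivative $f^\dagger$; then $\log f>C$. We use the following rules for nonzero $f,g$ without comment~\cite[Chapters~9 and~10]{ADH17}:
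\begin{gather*}
f\prec g\Rightarrow f^\dagger<g^\dagger,\qquad f\asymp g\Leftrightarrow f^\dagger-g^\dagger\in\I(K),\qquad f\preceq g\not\asymp1\Rightarrow f'\preceq g',\\
1\prec f\preceq g\Rightarrow f^\dagger\preceq g^\dagger,\qquad f\preceq1\prec g\Rightarrow f'\prec g^\dagger.
\end{gather*}
For $y>C$ and $j=1,2$, put
\[
\theta_1^-(y)=-y^{\dagger\dagger},\qquad \theta_2^-(y)=-2\theta_1^-(y)'-\theta_1^-(y)^2,\qquad \theta_j^+(y)=\theta_j^-(y)+(y^\dagger)^j.
\]
Direct computation gives
\begin{equation}\label{eq:theta}
\theta_j^-(\log y)=\theta_j^-(y)+\big((\log y)^\dagger\big)^j,\qquad
\theta_j^+(\sqrt y)=\theta_j^+(y)-(1-2^{-j})(y^\dagger)^j.
\end{equation}

\begin{fact}[{\cite[Section~11.8 and Corollary~14.2.20]{ADH17}}]\label{fact:cuts}
For $j=1,2$, the image $D_j$ of $\theta_j^-$ is a cut in $K$, and the image of $\theta_j^+$ is its complement. The cut $D_2$ consists of those $f$ for which $4y''+fy=0$ has a nonzero solution in $K$.
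\end{fact}

Put $D_0=\{y:y'\in D_1\}$. Standard cuts in $K$ are defined as in the introduction. If $D+\I(K)=D$, then $\E(D)$ is a cut. The cuts $\A_{a,\pm1}(\E(\emptyset))$ are $(-\infty,a]$ and $(-\infty,a)$; we call them \textbf{principal}. We also have $\E(\A_{0,-1}(D_1))=\I(K)^\downarrow$, and for $b\neq0$,
\begin{equation}\label{eq:balls}
\E\big(\A_{b^\dagger,1}(\I(K)^\downarrow)\big)=(b\cO)^\downarrow,\qquad
\E\big(\A_{b^\dagger,-1}(\I(K)^\downarrow)\big)=(b\fo)^\downarrow.
\end{equation}

\begin{fact}[{\cite[Section~11.7, Theorem~13.6.1, and Corollary~14.5.10]{ADH17}}]\label{fact:omega}
Let $M$ be an $H$-field with nontrivial derivation such that $\Psi_M$ has no largest element.
\begin{enumerate}
\item $M$ is $\omega$-free if and only if for each $f\in M$ there is $y>C_M$ in $M$ with $f-\theta_2^-(y)\succeq(y^\dagger)^2$.
\item If $M$ is $\omega$-free, then so is each differentially algebraic $H$-field extension of $M$, and $M$ has a closed differentially algebraic extension that embeds over $M$ into every closed extension.
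\end{enumerate}
\end{fact}

\subsection{The two theories}
Throughout, $T$ is either the theory $T\nl$ of closed $H$-fields or Kaplan's theory $T\nl\pow$. A model of the latter is a closed $H$-field with a constant power map $K^>\times C\to K^>$ in the sense of~\cite[Section~3]{Kap24}, so that $(f^c)^\dagger=cf^\dagger$, and an element $\mathrm e$ such that $(C,2^c,\mathrm e)\equiv(\R,2^x,\mathrm e)$. We have $\T\models T\nl$ and $\T\pow\models T\nl\pow$.

We fix $K\models T$ and a $|K|^+$-saturated elementary extension $K^*$ with constant field $C^*$. Types and definability refer to the language of $T$, with parameters. If $X$ is definable in $K$, then $X^*$ is the corresponding set in $K^*$.

\begin{fact}[{\cite[Sections~16.2 and~16.6]{ADH17}, \cite[Theorem~5.3, Corollaries~5.10 and~5.11]{Kap24}}]\label{fact:T}
The theory $T$ is model complete, and the following hold.
\begin{enumerate}
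\item Each definable subset of $C$ is a finite union of points and intervals of $C$.
\item For each definable $X\subseteq K$ there is $g>C$ such that $\{y:C<y<g\}$ is contained in $X$ or disjoint from $X$.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:elem}
Let $M$ be an $\omega$-free $H$-field with $K\subseteq M\subseteq K^*$ and $C_M=C$. Suppose that $\Gamma_M$ is generated over $\Gamma$ by the values of a possibly empty family of nonzero elements $f_i\not\asymp1$, where the values $v(f_i^\dagger)$ are distinct and outside $\Psi$. Then every $H$-field embedding $M\to K^*$ over $K$ is a partial elementary map of $K^*$.
\end{fact}

For $T\nl$ this holds for all $\omega$-free $M$, by~\cite[Section~16.2]{ADH17}. For $T\nl\pow$, the embedding and the inclusion both extend to the power closure of $M$, compatibly with constant powers~\cite[Corollary~3.6]{Kap24}. The power closure is $\omega$-free by Fact~\ref{fact:omega}, and $T\nl\pow$ is the model completion of the theory of $\omega$-free $H\pow$-fields with real exponential constant field~\cite[Theorem~5.3]{Kap24}.

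\subsection{Immediate elements}
An element $y\in K^*\setminus K$ \textbf{realizes} the cut $\{a\in K:a<y\}$. Every cut in $K$ is realized. We say that a cut is \textbf{complete} if all its realizations have the same type over $K$. If a definable cut $D$ is neither principal nor $\emptyset$ nor $K$, then it has realizations both inside and outside $D^*$, so it is not complete.

We call $y\in K^*\setminus K$ \textbf{immediate} if $v(y-K)$ has no largest element. In that case the realizations of its cut form the set $y+G_y$, where
\[
G_y=\{g\in K^*:g\prec y-a\text{ for all }a\in K\}.
\]
By saturation, a set definable in $K^*$ that contains $y+G_y$ contains an interval $(a,b)$ with $a,b\in K$ and $a<y<b$. We refer to this as \textbf{overspill}.

\begin{fact}[{\cite[Lemmas~11.4.7 and~11.4.8, Theorem~14.0.2]{ADH17}}]\label{fact:imm}
Let $y$ be immediate. Then $y$ is differentially transcendental over $K$, and $K\langle y\rangle$ is an immediate extension of $K$. For each $\tilde y\in y+G_y$ there is an $H$-field embedding $K\langle y\rangle\to K^*$ over $K$ that sends $y$ to $\tilde y$.
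\end{fact}

\section{Small elements and natural derivations}\label{sec:small}

From now on, $s$ and $t$ range over the elements of $K$ that are greater than $C$. This set is closed under square roots.

\subsection{A coarsening}
Put
\[
\dO=\{f\in K^*:f\prec t\text{ for all }t\},\qquad \doo=\{f\in K^*:f\preceq1/t\text{ for some }t\}.
\]
Then $\dO$ is a convex valuation ring of $K^*$ with maximal ideal $\doo$, and $\dO\cap K=\cO$. Its asymptotic relations are written $\dle$, $\dlt$, $\deq$, $\dsim$. If $f\dle t$ for all $t$, then $f\in\dO$. By Fact~\ref{fact:imm}, if $y$ is immediate and $0\neq P\in K\{Y\}$, then there is $p\in K^\times$ with $P(\tilde y)\dsim p$ for all $\tilde y\in y+G_y$.

Call $\ell\in\dO$ \textbf{small} if $\ell>C^*$. Small elements exist by saturation, and they all have the same type over $K$ by Fact~\ref{fact:T}(2). We fix a small $\ell$ and put
\[
\gamma=\ell^\dagger,\qquad \delta=\gamma^{-1}\partial.
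\]

\begin{lemma}\label{lem:flat}
Let $f\in K^*$ be nonzero.
\begin{enumerate}
\item $\gamma\preceq t^\dagger\prec t\gamma$.
\item $f\in\dO$ if and only if $\delta f\in\dO$. Also $\delta\doo\subseteq\doo$.
\item $f\deq1$ if and only if $f^\dagger\in\gamma\dO$.
\item $\gamma\doo\subseteq\I(K^*)\subseteq\gamma\dO$, and $h\dgt\gamma$ for all $h\in K\setminus\I(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds since $1\prec\ell\prec t$ and $(1/t)'\prec\ell^\dagger$. By (1), $f\preceq t$ gives $\delta f\prec t^2$, while $f\succeq t$ gives $\delta f\succeq t$, and $f\preceq t^{-2}$ gives $\delta f\prec1/t$. This proves (2), and with it the forward direction of (3). If $f\succeq t$ or $1/f\succeq t$, then $f^\dagger\succeq t^\dagger=\gamma\,\delta(\log t)\dgt\gamma$, which gives the converse. For (4), note that $\gamma/t\preceq(1/t)'$, that $\gamma\notin\I(K^*)$, and that $h\succeq t^\dagger$ for some $t$.
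\end{proof}

A \textbf{$\delta$-polynomial} is a differential polynomial over $K^*$ written as an ordinary polynomial in $Z,\delta Z,\delta^2Z,\dots$. Its coefficients are taken in this form.

\begin{lemma}\label{lem:gauss}
Let $S$ be a $\delta$-polynomial.
\begin{enumerate}
\item $S(\dO)\subseteq\dO$ if and only if all coefficients of $S$ lie in $\dO$, and $S(\dO)\subseteq\doo$ if and only if they all lie in $\doo$.
\item If the coefficients lie in $\dO$, then for each $t$ there is $s$ with $S(f)\prec t$ for all $f\preceq s$. If they lie in $\doo$, then there is $s$ with $S(f)\in\doo$ for all $f\preceq s$.
\item Suppose that the coefficients lie in $\dO$ but not all in $\doo$, and that $S(0)=0$. Then there is $s$ such that $S(u)\dge u$ whenever $1\dlt u\preceq s$.
\end{enumerate}
\end{lemma}
\begin{proof}
The derivation induced by $\delta$ on $\dO/\doo$ is nontrivial, as $\delta\ell=\ell$. So no nonzero differential polynomial vanishes identically on this field, and (1) follows. The first claim of (2) follows from (1) by saturation, and the second from the first by scaling.

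For (3), put $u_0=u$ and $u_{k+1}=\delta u_k/u_k$. By Lemma~\ref{lem:flat}(3), all $u_k\dgt1$. For $w\succ1$ we have $(1/w)'\prec\gamma$, that is, $\delta w/w\prec w$. Taking $w=|u_k|^{1/n}$ gives $u_{k+1}^n\prec u_k$ for all $n\geq 1$. Now $\delta^ku$ is the sum of $u_0\cdots u_k$ and an integer polynomial in $u_0,\dots,u_{k-1}$ divisible by $u_0$. Hence $S(u)=S_1(u_0,\dots,u_r)$, where $S_1$ is a polynomial over $\dO$ that is divisible by its first variable and is nonzero modulo $\doo$. For suitable $s$, the terms of $S_1$ with coefficients in $\doo$ contribute an element of $\doo$. Among the other terms, the lexicographically largest one dominates, and it is $\dge u$.
\end{proof}

\subsection{The three cuts}
We say that $y\in K^*$ \textbf{has width $\fm$} if $y$ is immediate and $G_y=\fm\dO$. Equivalently, $y+\fm\dO$ is disjoint from $K$, and for each $t$ there is $a\in K$ with $y-a\preceq t\fm$. Put
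\[
\lambda=\Xi_1=\theta_1^-(\ell)=-\gamma^\dagger,\qquad \omega=\Xi_2=\theta_2^-(\ell)=-2\lambda'-\lambda^2,
\]
and choose $\Xi_0\in K^*$ with $\Xi_0'=\lambda$.

\begin{lemma}\label{lem:three}
For $j=0,1,2$, the element $\Xi_j$ realizes $D_j$ and has width $\gamma^j$. If $j\in\{1,2\}$, $y>C^*$, and $\theta_j^-(y)$ or $\theta_j^+(y)$ realizes $D_j$, then $y$ is small.
\end{lemma}
\begin{proof}
Let $j\in\{1,2\}$. The convex set $B=\Xi_j+\gamma^j\dO$ contains $\theta_j^-(\ell)\in D_j^*$ and $\theta_j^+(\ell)\notin D_j^*$. Suppose $\theta_j^-(y)\in B$. Since $\theta_j^-(y)<\theta_j^-(\log y)<\theta_j^+(\ell)$, we get $\theta_j^-(\log y)\in B$. So $(\log y)^\dagger\in\gamma\dO$ by~\eqref{eq:theta}. Lemma~\ref{lem:flat} gives $\log y\in\dO$, then $y^\dagger\in\gamma\dO$, and then $y\in\dO$. If $\theta_j^+(y)\in B$, then likewise $\theta_j^+(\sqrt y)\in B$, so $y^\dagger\in\gamma\dO$ and $y\in\dO$.

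Each element of $K$ has the form $\theta_j^\pm(t)$, so $B\cap K=\emptyset$, and $\Xi_j$ realizes $D_j$. From $\theta_j^-(t)<\Xi_j<\theta_j^+(t)$ we get
\begin{equation}\label{eq:approx}
\Xi_j-\theta_j^-(t)\preceq(t^\dagger)^j\prec t^j\gamma^j.
\end{equation}
So $\Xi_j$ has width $\gamma^j$. The claims about $\Xi_0$ follow by integration, using Lemma~\ref{lem:flat}(2).
\end{proof}

\begin{corollary}\label{cor:omega}
Let $M$ be an $H$-field with $K\subseteq M\subseteq K^*$. If $f\dgt1$ for all $f\succ1$ in $M$, and no element of $M$ realizes $D_2$, then $M$ is $\omega$-free.
\end{corollary}
\begin{proof}
The set $\Psi$ is cofinal in $\Psi_M$. Given $f\in M$, take $t$ with $f-\omega\succeq t^2\gamma^2$. Then $f-\theta_2^-(t)\succeq(t^\dagger)^2$ by~\eqref{eq:approx}, so Fact~\ref{fact:omega}(1) applies.
\end{proof}

\subsection{The derivations $\xi_j$}
Choose positive elements $\gamma^w\in K^*$, for $w\in C$, such that $\gamma^1=\gamma$, $\gamma^{w_1+w_2}=\gamma^{w_1}\gamma^{w_2}$, and $(\gamma^w)^\dagger=-w\lambda$. It suffices to do this on a $\Q$-basis of $C$ containing $1$. Put
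\[
R=K\{\lambda\},\qquad \cR=\sum_{w\in C}R\gamma^w.
\]
Each nonzero element of $R\gamma^w$ is $\dsim a\gamma^w$ for some $a\in K^\times$. If $w\neq0$, then $(a\gamma^w)^\dagger=a^\dagger-w\lambda\notin\gamma\dO$, so $a\gamma^w\not\deq1$. Consequently the sum is direct, the projections $\pi_w\colon\cR\to R\gamma^w$ satisfy $\pi_wF\dle F$, each nonzero element of $\cR$ is $\dsim$ some $a\gamma^w$, and $\cR\cap\dO\subseteq C+\doo$. Note that $\delta(R\gamma^w)\subseteq R\gamma^{w-1}$.

For $f\in K^*$, let $\mathrm d_f\colon\cR\to K^*$ be the $K$-linear derivation with $\mathrm d_f\lambda^{(i)}=f^{(i+1)}$ and $\mathrm d_f\gamma^w=-wf\gamma^w$. It is the infinitesimal form of replacing $\gamma$ by $\mathrm e^{-f}\gamma$. A check on generators shows that $\mathrm d_f$ commutes with $\partial$, so
\begin{equation}\label{eq:df}
\mathrm d_f\delta=\delta\mathrm d_f+f\delta.
\end{equation}
We can write $\partial^i=\sum_jb_{ij}\delta^j$ with $b_{ij}\in\Z\{\lambda\}\gamma^j$; for instance, $\partial^2=\gamma^2\delta^2-\lambda\gamma\delta$. Hence
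\[
\mathrm d_f=\sum_{j\geq0}\delta^j(f)\,\xi_j,
\]
where the $\xi_j$ are $K$-linear derivations of $\cR$ that do not depend on $f$. The derivation $\xi_0$ acts on $R\gamma^w$ as multiplication by $-w$. For $j\geq1$ we have $\xi_j\gamma^w=0$ and $\xi_jR\subseteq R\gamma^j$. Also $\xi_1\lambda=\gamma$ and $\xi_2\omega=-2\gamma^2$, while $\xi_j\Xi_k=0$ for $k\in\{1,2\}$ and $j\neq k$.

\begin{lemma}\label{lem:xi}
For $j\geq1$ and $F\in\cR$, we have
\[
[\xi_j,\delta]=\xi_{j-1},\qquad [\xi_1,\xi_j]=\Big(1-\tbinom{j+1}2\Big)\xi_{j+1},\qquad \xi_jF\dle F.
\]
\end{lemma}
\begin{proof}
The first identity comes from comparing coefficients of $\delta^j(f)$ in~\eqref{eq:df}. The second is trivial for $j=1$. For $j\geq2$, the Jacobi identity and induction give
\[
\big[[\xi_1,\xi_j],\delta\big]=[\xi_0,\xi_j]+[\xi_1,\xi_{j-1}]=\Big(-j+1-\tbinom j2\Big)\xi_j.
\]
So the difference of the two sides of the second identity is a $K$-linear derivation that commutes with $\delta$ and kills every $\gamma^w$. It vanishes, since $\lambda=-\delta\gamma$ and $\lambda^{(i+1)}=\gamma\delta\lambda^{(i)}$.

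For the inequality, we may assume $F=P(\lambda)$ with $0\neq P\in K\{Y\}$. Consider the $\delta$-polynomial
\[
S_P(Z)=P(\lambda+Z')-P(\lambda).
\]
Its linear part is $\sum_j(\xi_jF)\delta^jZ$. For $f\in\dO$, the element $\lambda+f'$ realizes $D_1$, so $S_P(f)\dlt F$. Now apply Lemma~\ref{lem:gauss}(1).
\end{proof}

\begin{lemma}\label{lem:ecalle}
Let $F\in R$ and $c\in C$. Suppose that for each $t$ there is $a\in K$ with $F-a\preceq t\gamma^c$. Then either $F\in K+\gamma^c\doo$, or $c\in\{1,2\}$ and $F\in K+C\Xi_c+\gamma^c\doo$.
\end{lemma}
\begin{proof}
Let $j\geq1$. Since $\xi_jF=\xi_j(F-a)$, we have $\xi_jF\dle t\gamma^c$ for all $t$, so $\xi_jF\dle\gamma^c$. As $\xi_jF\in R\gamma^j$, the inequality is strict unless $j=c$. If $c$ is an integer $\geq3$, then $\xi_cF$ is a rational multiple of $\xi_1\xi_{c-1}F-\xi_{c-1}\xi_1F$, so it is strict for $j=c$ as well. If $c\in\{1,2\}$, we make it strict by subtracting an element of $C\Xi_c$ from $F$. So assume $\xi_jF\dlt\gamma^c$ for all $j\geq1$. We show that $F\in K+\gamma^c\doo$.

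Write $F=P(\lambda)$ and $\xi_jF=P_j(\lambda)\gamma^j$, and put $P_{(i)}=\partial P/\partial Y^{(i)}$. The operator identity $\sum_iP_{(i)}(\lambda)\partial^{i+1}=\sum_{j\geq1}P_j(\lambda)\gamma^j\delta^j$ is a formal consequence of $\gamma^\dagger=-\lambda$. Given $f\in\dO$, take $\phi$ with $\phi^\dagger=-f'$, so $\phi\deq1$. The identity remains true for $\lambda+f'$, $\phi\gamma$, $\phi^{-1}\delta$ in place of $\lambda,\gamma,\delta$. Hence
\[
\sum_iP_{(i)}(\lambda+f')f^{(i+1)}=\sum_{j\geq1}P_j(\lambda+f')(\phi\gamma)^j(\phi^{-1}\delta)^jf\dlt\gamma^c.
\]
By Euler's identity, the left side is the value at $f$ of the $\delta$-polynomial obtained from $S_P$ by multiplying each term by its degree. By Lemma~\ref{lem:gauss}, all coefficients of $S_P$ are $\dlt\gamma^c$, and there is $s$ with $S_P(f)\dlt\gamma^c$ for all $f\preceq s$. Take $f$ with $\lambda+f'=\theta_1^-(s)$. Then $f'\preceq s^\dagger$, so $f\prec s$, and $F=P(\theta_1^-(s))-S_P(f)\in K+\gamma^c\doo$.
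\end{proof}

\section{Immediate extensions}\label{sec:imm}

We call an immediate element $y$ \textbf{singular} if some element of $K\langle y\rangle$ realizes $D_2$. In this section we show that, up to affine maps, the singular elements are exactly the realizations of $D_0$, $D_1$, and $D_2$.

\begin{lemma}\label{lem:regular}
If $y$ is immediate and not singular, then its cut is complete, and so it is not definable.
\end{lemma}
\begin{proof}
The field $K\langle y\rangle$ is $\omega$-free by Corollary~\ref{cor:omega}. Apply Facts~\ref{fact:imm} and~\ref{fact:elem}.
\end{proof}

For a singular $y$, fix $H=P/Q\in K\langle Y\rangle$ such that $H(y)$ realizes $D_2$. By Fact~\ref{fact:imm} and Lemma~\ref{lem:three},
\begin{equation}\label{eq:H}
H(y+G_y)\subseteq\omega+\gamma^2\dO,\qquad\text{whereas}\qquad H(a)-\omega\dgt\gamma^2\ \text{ for }a\in K\text{ with }Q(a)\neq0.
\end{equation}

\begin{lemma}\label{lem:width}
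If $y$ is singular, then $y$ has width $\fm$ for some $\fm$, and the cut of $y$ is definable.
\end{lemma}
\begin{proof}
The group $G_y$ is an $\dO$-module. For $g\in G_y$, consider the $\delta$-polynomial
\[
S_g(Z)=\frac{P(y+gZ)Q(y)-P(y)Q(y+gZ)}{Q(y)^2\gamma^2}
=\frac{Q(y+gZ)}{Q(y)}\cdot\frac{H(y+gZ)-H(y)}{\gamma^2}.
\]
It has no constant term, and its coefficients lie in $\dO$ by~\eqref{eq:H} and Lemma~\ref{lem:gauss}(1). By overspill and~\eqref{eq:H}, there is $\fm\in G_y$ with $H(y+\fm)-H(y)\succ\gamma^2$, so $S_\fm(1)\notin\doo$. If $t\fm\in G_y$ for some $t$, then $S_\fm(1)=S_{t\fm}(1/t)\in\doo$, which is false. Thus $G_y=\fm\dO$.

Apply Lemma~\ref{lem:gauss}(3) to $S_\fm$. Together with overspill, it gives an interval $U$ of $K$ around the cut of $y$ such that
\[
\frac{a-y}{\fm}\dle\frac{H(a)-\omega}{\gamma^2}\qquad\text{for all }a\in U.
\]
For $r\in K^>$, put
\[
U_r=\{a\in U:H(a)-r\in D_2,\ H(a)+r\notin D_2\}=\{a\in U:|H(a)-\omega|<r\}.
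\]
If $U_r\neq\emptyset$, then $r\dgt\gamma^2$. If $r\dgt\gamma^2$, then by overspill $U_r$ contains an interval around the cut of $y$. For $r=(t^\dagger)^2$, each $a\in U_r$ satisfies $a-y\dle t^2\fm$. It follows that the cut of $y$ is the definable set of all $b\in K$ such that $b<U_r$ for some $r$ with $U_r\neq\emptyset$.
\end{proof}

The next lemma is modelled on the usual treatment of pseudo-Cauchy sequences of transcendental type. It reduces our problem to linear equations with constant coefficients.

\begin{lemma}\label{lem:linear}
Let $z\in K^*$, and suppose that for each $t$ there is $F\in\cR$ with $z-F\preceq t$. Suppose also that $Az\notin\cR+\dO$ for all nonzero $A\in C[\delta]$. Then for each nonzero $\delta$-polynomial $V$ over $\cR$, there is a nonzero $q\in\cR$ with $V(z+f)\dsim q$ for all $f\in\dO$.
\end{lemma}
\begin{proof}
We use induction on the degree of $V$, the case of degree $0$ being trivial. Write
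\[
V(z+Z)=V(z)+\sum_{\bi\neq0}V_\bi(z)Z^\bi,
\]
where $Z^\bi$ runs over the monomials in $Z,\delta Z,\dots$. The lemma holds for each nonzero $V_\bi$ with $\bi\neq0$. By Lemma~\ref{lem:gauss}(1), such a $V_\bi$ satisfies $V_{\bi+\bj}(z)\dlt V_\bi(z)$ for all $\bj\neq0$. So the largest coefficients $V_\bi(z)$ occur only in degree $1$. After dividing $V$ by a suitable $a\gamma^w$, we have
\[
V(z+Z)=V(z)+AZ+S(Z),
\]
where $0\neq A\in C[\delta]$ and $S$ has coefficients in $\doo$.

Take $F\in\cR$ so close to $z$ that $S(F-z)\in\doo$, using Lemma~\ref{lem:gauss}(2). Then
\[
Az\in V(z)+AF-V(F)+\doo\subseteq V(z)+\cR+\doo.
\]
By hypothesis, $V(z)\notin\dO$. Hence $V(z+f)\dsim V(z)$ for all $f\in\dO$. Take $t$ with $V(z)\succeq t^2$. For $F\in\cR$ close enough to $z$ we have $V(F)-V(z)\prec t$, and $q=V(F)$ works.
\end{proof}

\begin{proposition}\label{prop:main}
Let $y$ be singular of width $\gamma^c$, where $c\in C$. Then $c\in\{0,1,2\}$ and $y\in K+C^\times\Xi_c+\gamma^c\dO$.
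\end{proposition}
\begin{proof}
Put $z=y\gamma^{-c}$. For each $t$ there is $z_1\in K\gamma^{-c}$ with $z-z_1\preceq t$.

We first claim that $Az\in\cR+\dO$ for some nonzero $A\in C[\delta]$. If not, apply Lemma~\ref{lem:linear} to $P(\gamma^cZ)-\omega Q(\gamma^cZ)$, which is nonzero by~\eqref{eq:H}. This gives $H(\tilde y)-\omega\sim H(y)-\omega$ for all $\tilde y\in y+G_y$. By overspill the same holds for some $\tilde y\in K$, contradicting~\eqref{eq:H}.

Next, let $\eta\colon\cR\to\cR$ be additive with $\eta F\dle F$ for all $F$. Let $A,B\in C[\delta]$ satisfy $\eta(Az_1)=Bz_1$ for all $z_1\in K\gamma^{-c}$. Then for $F\in\cR$,
\begin{equation}\label{eq:transfer}
Az\in F+\dO\ \Longrightarrow\ Bz\in\eta F+\dO.
\end{equation}
Indeed, given $t$, choose $z_1$ with $A(z-z_1)\prec t$ and $B(z-z_1)\prec t$. Then
\[
Bz-\eta F=B(z-z_1)+\eta(Az_1-F)\dle t.
\]

Since $\delta^kz_1\in R\gamma^{-c-k}$, we may apply~\eqref{eq:transfer} to the projections $\pi_{-c-k}$. By the claim, there is a least $k$ with $\delta^kz\in\cR+\dO$, and then $\delta^kz\in R\gamma^{-c-k}+\dO$. We have $\xi_1z_1=\xi_2z_1=0$ and $\xi_0\delta^iz_1=(c+i)\delta^iz_1$, so Lemma~\ref{lem:xi} gives
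\[
\xi_1\delta^kz_1=\Big(kc+\tbinom k2\Big)\delta^{k-1}z_1\quad(k\geq1),\qquad
\xi_2\delta^kz_1=\Big(\tbinom k2c+\tbinom k3\Big)\delta^{k-2}z_1\quad(k\geq2).
\]
Apply~\eqref{eq:transfer} to $\xi_1$ and $\xi_2$. By minimality of $k$, we get $c=-(k-1)/2$ if $k\geq1$, and $c=-(k-2)/3$ if $k\geq2$. These two equations have no common solution with $k\geq2$. Therefore $k=0$, or else $k=1$ and $c=0$.

If $k=0$, then $y\in F+\gamma^c\dO$ for some $F\in R$, and Lemma~\ref{lem:ecalle} applies to $F$. As $y\notin K+\gamma^c\dO$, we get $c\in\{1,2\}$ and $y\in K+C^\times\Xi_c+\gamma^c\dO$.

If $k=1$ and $c=0$, then $y'\in F+\gamma\dO$ for some $F\in R$. For $a\in K$ with $y-a\preceq t$ we have $F-a'\prec t^2\gamma$. So Lemma~\ref{lem:ecalle} gives $y'\in K+C\lambda+\gamma\dO$. Integrating, we get $y\in K+C\Xi_0+\dO$, and the coefficient of $\Xi_0$ is nonzero because $y\notin K+\dO$.
\end{proof}

\begin{theorem}\label{thm:imm}
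Let $y$ be immediate. Either $y$ realizes $\A_{a,b}(D_j)$ for some $a\in K$, $b\in K^\times$, and $j\in\{0,1,2\}$, or the cut of $y$ is complete and not definable.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:regular} and~\ref{lem:width}, we may assume that $y$ is singular of width $\fm$, and that its cut $D$ is definable. It is enough to find $b\in K^\times$ and $c\in C$ with $\fm\deq b\gamma^c$, for then Proposition~\ref{prop:main} applies to $y/b$. By Lemma~\ref{lem:flat}(3), we must show that $\fm^\dagger\in K+C\lambda+\gamma\dO$.

For each $t$ there is $r\in K$ with $\fm\prec r\preceq t\fm$, and then $r^\dagger-\fm^\dagger\preceq t^\dagger\prec t\gamma$. So either $\fm^\dagger\in K+\gamma\dO$ and we are done, or $\fm^\dagger$ has width $\gamma$. In the second case no element of $K$ is $\deq\fm$, so for $r\in K^\times$ we have
\[
r^\dagger<\fm^\dagger\ \Longleftrightarrow\ r\in G_y\ \Longleftrightarrow\ D+r=D.
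\]
Thus the cut of $\fm^\dagger$ is definable. By Lemma~\ref{lem:regular}, $\fm^\dagger$ is singular, and Proposition~\ref{prop:main} with $c=1$ finishes the proof.
\end{proof}

None of $D_0,D_1,D_2$ is an affine image of another, since $b\gamma^i\not\deq\gamma^j$ for $i\neq j$ and $b\in K^\times$.

\section{Definable cuts and convex types}\label{sec:types}

\subsection{Expansions}
Let $y\in K^*\setminus K$. Its \textbf{expansion} is defined as follows, starting from $y_0=y$. If $y_n$ is immediate, we stop. Otherwise we choose $a_n\in K$ with $v(y_n-a_n)$ maximal and put $u_n=y_n-a_n$. If $vu_n\in\Gamma$, we stop. Otherwise we put $y_{n+1}=u_n^\dagger$. In the last case $y_{n+1}\notin K+\I(K^*)$, since every element of $K$ is a logarithmic derivative.

We say that $u_n$ is \textbf{steep} if $u_n\not\deq b$ for all $b\in K^\times$. This depends only on the cut of $u_n$. If $u_n$ is steep, then its cut also determines the cut of $u_n^\dagger$, because $b^\dagger<u_n^\dagger$ if and only if $|b|<|u_n|$.

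\begin{lemma}\label{lem:monomials}
Suppose that $u_0,\dots,u_r$ are defined and steep. Let $\tilde y$ realize the same cut as $y$, and define $\tilde u_0,\dots,\tilde u_r$ from $\tilde y$ using the same $a_n$.
\begin{enumerate}
\item We have $u_1\succ\cdots\succ u_r$, and $bu_0^{k_0}\cdots u_r^{k_r}\not\deq1$ for all $b\in K^\times$ and all nonzero $(k_0,\dots,k_r)\in\Z^{r+1}$.
\item There is an isomorphism of ordered valued fields $K(u_0,\dots,u_r)\to K(\tilde u_0,\dots,\tilde u_r)$ over $K$ with $u_n\mapsto\tilde u_n$.
\item No element of $K(u_0,\dots,u_r)$ is immediate.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction, $\tilde u_n$ is steep and realizes the same cut as $u_n$. Let $1\leq n\leq r$. Then $u_n=(u_{n-1}/b)^\dagger$, where $b^\dagger=a_n$, so $u_n\dgt\gamma$. By Lemma~\ref{lem:flat}(1), there is $h_n\in K\setminus\I(K)$ with $h_n\prec u_n$. For $w=u_n/h_n$ we have $w^\dagger/w=-(1/w)'\prec h_n$, that is,
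\[
u_n^\dagger-h_n^\dagger\prec u_n.
\]
In particular $u_{n+1}\prec u_n$ if $n<r$. The same $h_n$ work for $\tilde y$.

Let $\mu=bu_0^{k_0}\cdots u_r^{k_r}$, and let $m$ be least with $k_m\neq0$. We claim that $\mu\not\deq1$, and that whether $\mu\succ1$ depends only on the cut of $y$. For $m=r$ this holds by steepness. For $m<r$, we have
\[
\mu^\dagger=a+k_mu_{m+1}+\varepsilon,\qquad a=b^\dagger+k_ma_{m+1}+\sum_{n>m}k_nh_n^\dagger\in K,\qquad \varepsilon\prec u_{m+1}.
\]
So $\mu^\dagger$ is asymptotic to the larger of $a$ and $k_mu_{m+1}$. Thus $\mu^\dagger\dgt\gamma$, and the sign of $\mu^\dagger$ depends only on the cut of $u_{m+1}$. The claim follows, and it proves (1). It also shows that every nonzero polynomial in the $u_n$ has a unique dominant term, which is the same for the $\tilde u_n$. This gives (2).

For (3), let $P/Q$ be a quotient of polynomials in the $u_n$. Choose $a\in K$ such that the dominant monomial of $Q$ does not occur in $P-aQ$. Then $P/Q-a$ is zero or has value outside $\Gamma$.
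\end{proof}

\begin{corollary}\label{cor:infinite}
If the expansion of $y$ is infinite, then the cut of $y$ is complete.
\end{corollary}
\begin{proof}
Suppose $u_n\deq b$ with $b\in K^\times$. Then $y_{n+1}-b^\dagger\in\gamma\dO\setminus\I(K^*)$, so $y_{n+1}-b^\dagger\deq\gamma$ by Lemma~\ref{lem:flat}(4). As no element of $K$ is $\deq\gamma$, we get $u_{n+1}\deq\gamma$. But then $y_{n+2}\in-\lambda+\gamma\dO$ is immediate, a contradiction. So all $u_n$ are steep.

We have $u_n'=u_n(a_{n+1}+u_{n+1})$, so $K\langle y\rangle=K(u_0,u_1,\dots)$. By Lemma~\ref{lem:monomials}, this is an $H$-field with constant field $C$, and for each $\tilde y$ realizing the cut of $y$ it has an $H$-field embedding into $K^*$ over $K$ that sends $y$ to $\tilde y$. It is $\omega$-free by Corollary~\ref{cor:omega}. Fact~\ref{fact:elem} applies with $f_n=u_n/b_n$, where $b_n\in K^\times$ and $b_n^\dagger=a_{n+1}$, since $f_n^\dagger=u_{n+1}$.
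\end{proof}

\subsection{Definable cuts}

\begin{theorem}\label{thm:cuts}
A cut in $K$ is definable if and only if it is standard.
\end{theorem}
\begin{proof}
Standard cuts are definable. Let $D$ be a definable cut, realized by $y$. There are three cases.

(a) If $y$ is immediate, then $D$ is standard of depth $0$ by Theorem~\ref{thm:imm}.

(b) Suppose $u_0\deq b$ with $b\in K^>$. By the choice of $a_0$, we have $u_0/b-c\notin\doo$ for all $c\in C$. So $D$ is determined by the definable cut $\{c\in C:c<u_0/b\}$ of $C$. By Fact~\ref{fact:T}(1), $D$ is $\A_{a_0,\pm1}((b\cO)^\downarrow)$ or $\A_{a_0+bc,\pm1}((b\fo)^\downarrow)$ for some $c\in C$. It is standard of depth $2$ by~\eqref{eq:balls}.

(c) Suppose $u_0$ is steep. Then $y_1$ realizes the definable cut $D'=\{h^\dagger:h\in K,\ 0<h<|u_0|\}$, and $D=\A_{a_0,\pm1}(\E(D'))$.

In case (c), repeat the argument with $D'$. If we eventually reach (a) or (b), then $D$ is standard. Otherwise the expansion of $y$ is infinite, so $D$ is complete by Corollary~\ref{cor:infinite}. Being definable, $D$ is then principal, empty, or all of $K$.
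\end{proof}

\begin{corollary}\label{cor:depth}
Let $S\subseteq K$ be defined by a boolean combination of conditions $H(y)>0$, $H(y)\preceq1$, $H(y)\in D_1$, and $H(y)\in D_2$, where $H\in K(Y,Y',\dots,Y^{(r)})$. Then each convex component of $S$ is a difference of standard cuts of depth at most $r+2$.
\end{corollary}
\begin{proof}
Let $D$ be the cut at one end of a component, realized by $y$. We may assume that $D$ is not principal, empty, or all of $K$. Then $D$ has realizations both inside and outside $S^*$. Suppose that $u_0,\dots,u_r$ are defined and steep. The field $K(u_0,\dots,u_r)$ contains $y,\dots,y^{(r)}$, and none of its elements realizes $D_1$ or $D_2$. By Lemma~\ref{lem:monomials}, each of the given conditions has the same truth value at all realizations of $D$, a contradiction. So case (a) or (b) above is reached after at most $r$ steps.
\end{proof}

\subsection{Convex types}
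We say that $y\in K^*$ has \textbf{convex type} if, for each definable $X\subseteq K$ with $y\in X^*$, there is a definable convex $J\subseteq X$ with $y\in J^*$. This holds if $y\in K$ or if the cut of $y$ is complete. It is preserved by affine maps over $K$.

\begin{lemma}\label{lem:descent}
Let $w\in K^*\setminus(K+\I(K^*))$ have convex type. If $u>0$ and $u^\dagger=w$, or if $u'=w$, then $u$ has convex type.
\end{lemma}
\begin{proof}
Suppose $u>0$ and $u^\dagger=w$. Let $X\subseteq K$ be definable with $u\in X^*$. We claim that $X^*$ contains $cu$ for all positive $c\in C^*$.

If not, then by Fact~\ref{fact:T}(1), the trace of $X^*$ on the fibre $\{cu:0<c\in C^*\}$ has a least boundary point in that fibre. So there is a partial function $F$, definable over $K$, with $F(w)>0$ and $F(w)^\dagger=w$. These conditions hold throughout some definable convex set $J$ with $w\in J^*$. As $w\notin K+\I(K^*)$, there are $a<a+h$ in $J$ with $h\notin\I(K)$. Take $b\in K^>$ with $b^\dagger=a$. Then $(b\ell)^\dagger=a+\gamma\in J^*$, so $F((b\ell)^\dagger)=cb\ell$ for some positive $c\in C^*$. The formula $F((bZ)^\dagger)<bZ$ holds at $2c\ell$ and fails at $c\ell/2$. Both elements are small, so they have the same type over $K$. This contradiction proves the claim.

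By the claim, there is a definable convex $J$ with $w\in J^*$ such that $X$ contains every $u_1>0$ with $u_1^\dagger\in J$. Let $J_0$ be the union of the cosets of $\I(K)$ that are contained in $J$. At most two cosets meet both $J$ and its complement, and $w\notin K+\I(K^*)$, so $w\in J_0^*$. The set $\{u_1>0:u_1^\dagger\in J_0\}$ is convex, is contained in $X$, and contains $u$ when interpreted in $K^*$.

If $u'=w$, argue in the same way with the fibre $u+C^*$ and the set $\{u_1:u_1'\in J_0\}$. For the claim, take $b$ with $b'=a$ and write $F((b+\ell)')=b+\ell+c$ with $c\in C^*$. Then the formula $F((b+Z)')<b+Z$ separates the small elements $\ell+c+1$ and $\ell+c-1$.
\end{proof}

\begin{theorem}\label{thm:types}
Let $L$ be an elementary extension of $K$ with $C_L=C$. Then every $y\in L$ has convex type over $K$. In particular, its type is generated by standard cuts and their complements.
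\end{theorem}
\begin{proof}
We may assume $L\subseteq K^*$ and $y\notin K$. We first check that every immediate element has convex type. By Theorem~\ref{thm:imm}, we need only consider realizations of the cuts $D_j$. Let $j\in\{1,2\}$. By Fact~\ref{fact:cuts} and Lemma~\ref{lem:three}, the realizations of $D_j$ inside $D_j^*$ are values of $\theta_j^-$ at small elements, so they all have the same type. The same is true outside $D_j^*$, using $\theta_j^+$. Hence these types are convex. The derivative of a realization of $D_0$ realizes $D_1$, so Lemma~\ref{lem:descent} handles $j=0$.

If the expansion of $y$ is infinite, apply Corollary~\ref{cor:infinite}. The expansion takes place in $L$, and it cannot stop with $vu_n\in\Gamma$: as $C_L=C$, we would have $u_n\sim b$ for some $b\in K$, against the choice of $a_n$. So in the remaining case some $y_n$ is immediate. By Lemma~\ref{lem:descent}, the elements $y_{n-1},\dots,y_0$ in turn have convex type. The last assertion follows from Theorem~\ref{thm:cuts}.
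\end{proof}

\section{Cell decomposition}\label{sec:cells}

The following lemma is known for $T\nl$. We include a proof that covers both theories.

\begin{lemma}\label{lem:dalg}
Let $L\models T$, and let $F$ be the set of elements of $L$ that are differentially algebraic over a given differential subfield. Then $F$ is an elementary substructure of $L$, and $C_F=C_L$.
\end{lemma}
\begin{proof}
The field $F$ is a Liouville closed $H$-field containing $C_L$. Let $f\in F$. By Fact~\ref{fact:cuts}, $f=\theta_2^\pm(y)$ for some $y\in L$, and then $y\in F$. By~\eqref{eq:theta}, the criterion of Fact~\ref{fact:omega}(1) for $f$ is met by $y$ or by $\log y$. So $F$ is $\omega$-free, and it is closed by Fact~\ref{fact:omega}(2). If $T=T\nl\pow$, then $F$ is also closed under constant powers. Thus $F\models T$, and $T$ is model complete.
\end{proof}

\begin{theorem}\label{thm:line}
Let $S\subseteq K^{m+1}$ be definable over a differential subfield $A$. There are $d\in\N$ and $P_1,\dots,P_k\in A\{X_1,\dots,X_m,Z\}$ with the following property. For $x\in K^m$, let $Z_x$ be the union of the zero sets in $K$ of those $P_i(x,Z)$ that are nonzero. Then every convex component of the fibre $S_x$ meets $Z_x$, and is a difference of two standard cuts of depth at most $d$ with parameters in $Z_x$.
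\end{theorem}
\begin{proof}
For given $d,P_1,\dots,P_k$, a single formula in $(x,y)$ says that the component of $y$ in $S_x$ is as required. This formula only becomes weaker as $d$ and the list of $P_i$ grow. By compactness, it is enough to show that in every elementary extension $L$ of $K$, each $(x,y)\in S(L)$ satisfies one of these formulas.

Let $F$ be the set of elements of $L$ that are differentially algebraic over $A\langle x\rangle$. By Lemma~\ref{lem:dalg} and Theorem~\ref{thm:types}, $y$ lies in an $F$-definable convex subset of $S_x$. This subset has a point in $F$, so the component of $y$ meets $F$ and is $F$-definable. By Theorem~\ref{thm:cuts} applied to $F$, the cuts at its two ends are standard with parameters in $F$. Finally, each element of $F$ is a zero of some nonzero $P(x,Z)$ with $P\in A\{X_1,\dots,X_m,Z\}$.
\end{proof}

The sets $Z_x$ and their finite powers have dimension at most zero, so they are discrete~\cite{ADHdim}.

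The \textbf{shape} of a standard cut is the list of choices made in building it, other than the values of its parameters. We write $D_\sigma(w)$ for the cut of shape $\sigma$ whose parameters are read off from a tuple $w$. \textbf{Cells} are defined by recursion. The point $K^0$ is a cell. Let $B\subseteq K^n$ be a cell, let $\sigma,\tau$ be shapes, and let $W\subseteq B\times K^k$ be definable with nonempty discrete fibres $W_x$. Put
\[
J(w,w')=D_\sigma(w)\setminus D_\tau(w')\qquad\text{for }(w,w')\in W_x.
\]
Suppose that for each $x$ any two of these convex sets are equal or disjoint, and that, as $x$ ranges over $B$, they are either all singletons or all infinite. Then
\[
\big\{(x,y):x\in B\text{ and }y\in J(w,w')\text{ for some }(w,w')\in W_x\big\}
\]
is a cell in $K^{n+1}$.

\begin{corollary}\label{cor:cells}
Given finitely many definable subsets of $K^n$, there is a partition of $K^n$ into finitely many cells such that each of the given sets is a union of cells.
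\end{corollary}
\begin{proof}
We use induction on $n$, and we may assume that the given sets partition $K^{n+1}$. Apply Theorem~\ref{thm:line} to each of them. Only finitely many pairs of shapes occur; fix an ordering of these. Sort the components of each fibre $S_x$ into classes, according to the first pair of shapes that describes them with parameters in $Z_x$, and according to whether they are singletons. For each class, let $W_x$ be the set of tuples from $Z_x$ that describe a component in that class. By induction, partition $K^n$ into cells on each of which every class is always empty or always nonempty. Each nonempty class over each of these cells gives a cell in $K^{n+1}$.
\end{proof}

\section{Hardy fields and surreal numbers}\label{sec:hardy}

Every maximal Hardy field $M$ is a closed $H$-field~\cite{ADH24}. With its natural constant power map it becomes a model $M\pow$ of $T\nl\pow$~\cite[Corollary~6.3]{Kap24}.

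\begin{corollary}\label{cor:hardy}
Let $D$ be a cut in $M$ that is definable in $M\pow$ over a Hardy subfield $H$. Then $D$ is standard, with parameters differentially algebraic over $H$. The cuts $D_0$, $D_1$, $D_2$ of $M$ consist, respectively, of the germs $f$ that satisfy the three conditions displayed in Theorem~\ref{thm:D}.
\end{corollary}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:dalg} and Theorem~\ref{thm:cuts}. For $g>0$ in $M$, we have $-g^\dagger\in D_1$ if and only if $g\notin\I(M)$, that is, if and only if $\int^\infty g=\infty$. Taking $g=\mathrm e^{-\int f}$ and $g=\mathrm e^{-f}$ gives the descriptions of $D_1$ and $D_0$. Finally, $4y''+fy=0$ has a nonzero solution in the maximal Hardy field $M$ exactly when it has no oscillating solution; see~\cite{ADH26}. This describes $D_2$, by Fact~\ref{fact:cuts}.
\end{proof}

Unwinding the definition of a standard cut gives Theorem~\ref{thm:D}. Theorem~\ref{thm:line} applies without any monotonicity assumption. For example, consider the set of $f\in M$ for which the generalized Emden--Fowler equation $(x^\sigma y')'+fy^p=0$ has a positive solution in $M$. Its components are bounded by standard cuts, and the depth of these cuts and a differential equation for their parameters can be chosen independently of the real exponents $\sigma$ and $p$.

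The surreal numbers with the Berarducci--Mantova derivation also form a model of $T\nl\pow$, and they are a union of set-sized elementary substructures~\cite[Section~6]{Kap24}. So Theorems~\ref{thm:A} and~\ref{thm:B} hold there as well.

\end{document}
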